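\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N_0}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\RR}{\mathcal R}
\newcommand{\sr}{{\rm sr}}
\newcommand{\AP}{{\rm AP}}

\title{The possible values of sub-Ramsey constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\F$ be a finite family of finite sets of integers. Let $f_\F(n)$ be the least $k$ such that $\{1,\dots,n\}$ has a coloring with all classes of size at most $k$ and no rainbow homothetic copy of a member of $\F$. For three-term arithmetic progressions, Axenovich and Martin showed that $f_\F(n)=8n/17+O(1)$, and that a periodic coloring attains this value.

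We prove that $f_\F(n)/n$ always converges. In particular, the sub-Ramsey numbers of Alon, Caro and Tuza are asymptotically linear for progressions of every length. We then determine which numbers occur as limits: below an absolute constant, they are exactly the positive lower semicomputable reals. So the limit can be transcendental or noncomputable, and no algorithm approximates it from $\F$. Moreover, periodic colorings can miss it by a constant factor.
\end{abstract}

\section{Introduction}

This paper is about colorings of $[n]=\{1,\dots,n\}$ in which no color is used very often. A set is \emph{rainbow} if no two of its elements receive the same color, and $\AP(m)$ stands for an arithmetic progression with $m$ terms. By Szemer\'edi's theorem \cite{S}, a dense color class contains long progressions. At the other extreme, a coloring whose classes are all sparse contains long rainbow progressions. Rainbow Ramsey theory \cite{JLMNR,JNR} asks exactly which conditions on the color classes have this effect.

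One can fix the number of colors and bound the classes from below. For three colors and $\AP(3)$, Axenovich and Fon-Der-Flaass \cite{AF} found the threshold $(n+4)/6$. One can also allow any number of colors and bound the classes from above, as proposed by Alon, Caro and Tuza \cite{ACT}. Let the \emph{sub-Ramsey number} $\sr(m,k)$ be the largest $n$ for which $[n]$ has a coloring with classes of size at most $k$ and no rainbow $\AP(m)$. The first case was settled by Axenovich and Martin \cite{AM}, and the same asymptotic formula was obtained by Fox, Jungi\'c and Radoi\v{c}i\'c \cite{FJR}.

\begin{theorem}[\cite{AM,FJR}]\label{t17}
We have $\sr(3,k)=17k/8+O(1)$. The lower bound comes from a coloring of period $17$.
\end{theorem}

For longer progressions the following is known. The lower bound is from \cite{FJR}, and the upper bound is due to Conlon, Fox and Sudakov \cite{CFS}.

\begin{theorem}[\cite{FJR,CFS}]
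There are constants $c,C>0$ such that $cm^2k\le\sr(m,k)\le Cm^2k\log m$ for all $m\ge3$ and $k\ge2$.
\end{theorem}

Geneson \cite{G} recently showed that the logarithm cannot be removed uniformly in $k$. As far as we know, it was not known for any $m\ge4$ that $\sr(m,k)/k$ converges.

Theorem \ref{t17} suggests a general picture. For any configurations that we wish to find in rainbow form, there should be a threshold density. It should be rational, it should come from a periodic coloring, and a finite search should find it. We prove that the threshold always exists and that each of the other three statements fails. In fact we identify all sufficiently extreme thresholds.

Define $\sr(\F,k)$ like $\sr(m,k)$, but forbid rainbow homothetic copies of the members of a finite family $\F$. A real number is \emph{upper semicomputable} if it is the infimum of a computable sequence of rationals.

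\begin{theorem}\label{srmain}
For every finite family $\F$, the ratio $\sr(\F,k)/k$ converges as $k\to\infty$. There is a constant $\sigma_0$ such that a real number $\sigma>\sigma_0$ is the limit for some $\F$ if and only if $\sigma$ is upper semicomputable.
\end{theorem}

The model for this statement is the theorem of Hochman and Meyerovitch \cite{HM} on entropies of multidimensional shifts of finite type. Like them, we let a tiling guess a real number and let a Turing machine check the guess. The encoding of machines by tilings goes back to Wang \cite{W}. The idea of storing a tiling in the integers, using the valuations at two primes as coordinates, is taken from Greenfeld and Tao \cite{GT}; see also Aanderaa and Lewis \cite{AL}. For undecidability in extremal graph theory, see Hatami and Norine \cite{HN}.

The new difficulty is that rainbow conditions are very weak. They cannot refer to a particular color, and they remain true when colors are merged. Our main step shows that, together with a bound on the largest class, they can nevertheless simulate rules that name colors and positions.

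\section{Main Results}

\begin{definition}
A \emph{configuration} is a finite set $S\subset\Z$ with $|S|\ge2$. A \emph{copy} of $S$ is a set $x+dS$ with $x,d\in\Z$ and $d\ge1$. A \emph{family} is a finite nonempty set of configurations. A coloring is \emph{$\F$-free} if no member of the family $\F$ has a rainbow copy. We let $f_\F(n)$ be the least possible size of the largest class in an $\F$-free coloring of $[n]$.
\end{definition}

Thus $\sr(\F,k)$ is the largest $n$ with $f_\F(n)\le k$. The next proposition lets us work with $f_\F$ from now on.

\begin{proposition}\label{dual}
We have $\liminf f_\F(n)/n>0$. If $f_\F(n)/n\to\lambda$, then $\sr(\F,k)/k\to1/\lambda$.
\end{proposition}

\begin{proof}
Fix $S\in\F$. In an optimal coloring, each of the $\Omega(n^2)$ copies of $S$ in $[n]$ contains a monochromatic pair. There are at most $nf_\F(n)$ such pairs, and each lies in at most $|S|^2$ copies. This gives the first claim. The second follows from $f_\F(n)\le k<f_\F(n+1)$ for $n=\sr(\F,k)$.
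\end{proof}

A real number is \emph{lower semicomputable} if it is the supremum of a computable sequence of rationals.

\begin{theorem}\label{limit}
For every family $\F$, the limit $\lambda(\F)=\lim_{n\to\infty}f_\F(n)/n$ exists and is a positive lower semicomputable number. In particular, for every $m\ge3$ there is a constant $\sigma_m$ with $\sr(m,k)=(\sigma_m+o(1))k$.
\end{theorem}

The colorings that give the converse have the following form.

\medskip\noindent{\bf Construction.}
Let $q=631$, which is prime. Let $P>q$ be a prime and put $N=qP$. Write $\Z_P$ for the integers modulo $P$ and $\Z_P^*$ for its nonzero elements. Given a function $E:\Z\to\Z_P^*$, define
\[
c_E(y)=\begin{cases}(y\bmod q,\ y\bmod P),&\text{if }P\nmid y,\\ (y\bmod q,\ E(y/P)),&\text{if }P\mid y.\end{cases}
\]
Each color fills one residue class modulo $N$ and may also appear on multiples of $P$. So the size of the largest class is governed by the most frequent value of $E$.

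\begin{theorem}\label{main}
There is a constant $\lambda_0>0$ such that, for every lower semicomputable $\alpha\in(0,\lambda_0)$, there is a family $\F$ with
\[\lambda(\F)=\alpha .\]
Moreover, every periodic $\F$-free coloring of $\Z$ has a class of density at least $1.0009\,\alpha$.
\end{theorem}

Theorem \ref{srmain} follows from Proposition \ref{dual} and Theorems \ref{limit} and \ref{main}. For example, $e^{-t}$ is a threshold for every large integer $t$, and some thresholds are not computable numbers.

\begin{corollary}\label{undec}
There are an integer $r$ and rationals $\alpha_1<\alpha_2$ with the following property. No algorithm decides whether $\lambda(\F)=\alpha_1$ or $\lambda(\F)=\alpha_2$, even when one of these is known to hold and all members of $\F$ have at most $r$ elements.
\end{corollary}

Fox, Tidor and Zhao \cite{FTZ} asked for induced removal lemmas over the integers. The next corollary shows that such a lemma cannot have computable bounds, even for rainbow patterns. Call $\delta>0$ an \emph{$\varepsilon$-removal constant} for $\F$ if, for all large $n$, every coloring of $[n]$ with at most $\delta n^2$ rainbow copies of members of $\F$ can be made $\F$-free by recoloring at most $\varepsilon n$ integers.

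\begin{corollary}\label{removal}
There is $\varepsilon>0$ such that no algorithm computes, from $\F$, a rational $\varepsilon$-removal constant for $\F$.
\end{corollary}

\begin{remark}
Some upper bound on $\alpha$ is needed in Theorem \ref{main}. If $\lambda(\F)>1/2$, then $\F$ has a member of size two, which forces a fixed period and makes $\lambda(\F)$ rational. No attempt was made to optimize the constants. Our families have many members. We do not know whether $\lambda(\{S\})$ is computable from a single configuration $S$, and we do not determine $\sigma_m$ for $m\ge4$.
\end{remark}

\section{Definitions and Notations, Outline of the proof}\label{defs}

All intervals are intervals of integers, $\N=\{0,1,2,\dots\}$, and $v_\ell(y)$ is the exponent of the prime $\ell$ in $y$, with $v_\ell(0)=\infty$.

\medskip\noindent{\bf Tiles.}
Lemma \ref{tiles} provides a finite set $\Delta$ of \emph{tiles}, a \emph{seed} $\tau_0\in\Delta$, two \emph{markers} $\kappa_2,\kappa_3:\Delta\to\Z_2$ and a \emph{digit} $\nu:\Delta\to\{0,1,2,3\}$. These are fixed once and for all. A \emph{tiling system} consists of a finite set $V$ of nonzero vectors in $\N^2$ and a relation $\RR_{\bf v}\subseteq\Delta^2$ for each ${\bf v}\in V$. A \emph{tiling} of $U\subseteq\N^2$ is a map $T:U\to\Delta$ such that $(T({\bf u}),T({\bf u}+{\bf v}))\in\RR_{\bf v}$ whenever ${\bf v}\in V$ and ${\bf u},{\bf u}+{\bf v}\in U$. Its \emph{weight} is
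\[\omega(T)=\sum_{j\ge1,\ (2j-1,0)\in U}\nu(T(2j-1,0))\,4^{-j}.\]

\noindent{\bf Words.}
The \emph{letters} are the elements of $\Sigma=\Delta\cup\{\star\}$, and we set $\kappa_2(\star)=1$, $\kappa_3(\star)=0$. Let $w=w_0\cdots w_{24}$ be a word of $25$ letters and let $\ell\in\{2,3\}$. We call $w$ \emph{$\ell$-flat} if $\kappa_\ell(w_s)$ does not depend on $s$. We call it \emph{$\ell$-active}, with parameters $e\in\Z_2$ and $\zeta\in\Z$, if
\[\kappa_\ell(w_s)=e+v_\ell(s-\zeta)\pmod 2\qquad\text{whenever }\ell^3\nmid s-\zeta .\]
The class of $\zeta$ modulo $\ell$ is then \emph{central}. By Lemma \ref{chain} it is determined by $w$, and $w$ is not $\ell$-flat. We call $w$ \emph{active} if it is both $2$-active and $3$-active. A \emph{base position} is a position in no central class. The word $w$ is \emph{legal} if it satisfies the following.
\begin{itemize}
\item[(W1)] For each $\ell\in\{2,3\}$, it is $\ell$-flat or $\ell$-active.
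\item[(W2)] At most one tile, called the \emph{base tile}, occurs at base positions. If $0$ is a base position, then $w_0=w_{24}$.
\item[(W3)] If $w$ is active, then it has a base tile $\tau$, and exactly $2\nu(\tau)$ of the eight base positions in $[0,23]$ carry $\star$.
\end{itemize}

\noindent{\bf Rules.}
A \emph{rule} is a set $I\subset\N$ together with a list of \emph{forbidden} words in $\Sigma^I$. A tiling system gives the following rules.
\begin{itemize}
\item The \emph{block rule} has $I=[0,24]$ and forbids the words that are not legal.
\item For ${\bf v}=(i,j)\in V$ put $g=2^i3^j$. Fix $t\in[0,q-1]$ such that the $50$ numbers $s$ and $g(t+s)$, $0\le s\le24$, are distinct modulo $q$. This is possible because only $625$ values of $t$ are excluded. The \emph{${\bf v}$-rule} has these numbers as $I$. It forbids the words whose two halves are legal and active, with base tiles $\tau,\tau'$ such that $(\tau,\tau')\notin\RR_{\bf v}$.
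\end{itemize}
No constant word is forbidden. A sequence $D:J\to\Sigma$ on an interval $J$ \emph{obeys the rules at difference $d$} if $(D(x+ds))_{s\in I}$ is not forbidden for any rule $I$ and any $x$ with $x+dI\subseteq J$. The \emph{blocks} of $D$ are the words formed by $25$ consecutive terms.

\medskip\noindent{\bf The palette.}
Put $h(\star)=1$, $h(\tau_0)=7$, and $h(\tau)=5$ for every other tile. For every sufficiently large prime $P$, Lemma \ref{rigid} gives a set $\Pi\subset\Z_P^*$ of size $\sum_{\tau\in\Sigma}h(\tau)$ with the following property.
\begin{itemize}
\item[(R)] The identity is the only nonconstant affine map of $\Z_P$ that sends three distinct elements of $\Pi\cup\{0\}$ into $\Pi\cup\{0\}$.
\end{itemize}
In particular, two distinct elements of $\Z_P^*$ lie in at most one \emph{dilate} $\mu\Pi$, $\mu\in\Z_P^*$. We always assume $P>2q|\Pi|$. Fix a map $\varphi:\Pi\to\Sigma$ under which each letter $\tau$ has $h(\tau)$ preimages.

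\medskip\noindent{\bf The family.}
A \emph{fiber} is a residue class modulo $q$, and a \emph{cell} is a residue class modulo $N$. The cells consisting of multiples of $P$ are the \emph{data cells}. For $Z\subset\Z_P^*$, a \emph{$Z$-probe} is a set of $P-1$ integers in one fiber. It consists of $|Z|$ multiples of $P$, called its \emph{readers}, and one integer congruent to $z$ modulo $P$ for each $z\in\Z_P^*\setminus Z$.

Given $P$, a tiling system and an integer $K$, let $\F$ consist of all subsets of $[-K,K]$ of the following four types.
\begin{itemize}
\item[(I)] A set of $P$ integers in one fiber.
\item[(II)] A set of $q|\Pi|+1$ integers that includes two integers from one cell and two from a second cell, where the two cells differ modulo $P$.
\item[(III)] The union of a $\{z_1,z_2\}$-probe and a $\{z_3\}$-probe in different fibers, where $z_1\ne z_2$ and no dilate of $\Pi$ contains $\{z_1,z_2,z_3\}$.
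\item[(IV)] The union, in pairwise different fibers, of an $\emptyset$-probe and, for each $s\in I$, a $\{\mu w_s\}$-probe with reader $Ps$. Here $I$ is a rule, $\mu\in\Z_P^*$, and $w\in\Pi^I$ is such that $(\varphi(w_s))_{s\in I}$ is forbidden.
\end{itemize}
Every member of $\F$ has at most $51P$ elements.

\medskip\noindent{\bf Standard colorings.}
A coloring of an interval is \emph{standard} if, after its colors are named by distinct elements of $\Z_q\times\Z_P^*$, it is the restriction of $c_{\mu E}$ for some $\mu\in\Z_P^*$ and some $E$ with values in $\Pi$. Its \emph{letter sequence} is $D=\varphi\circ E$, defined at those $y$ for which $Py$ is in the interval.

A \emph{chart} consists of such a naming of $q(P-1)$ colors, together with $\mu\in\Z_P^*$, $e\in\Z_2$ and $\zeta\in\Z$. An integer $y$ is \emph{good} for a coloring $c$ and a chart in either of two cases:
\begin{itemize}
\item $P\nmid y$ and $c(y)=(y\bmod q,\ y\bmod P)$;
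\item $y=Py'$ and $c(y)=(y\bmod q,\ \mu z)$ with $z\in\Pi$, where $\kappa_2(\varphi(z))=e+v_2(y'-\zeta)$ unless $4\mid y'-\zeta$.
\end{itemize}
Goodness depends only on $c(y)$ and $y\bmod 4N$. If all integers of an interval are good, then the coloring is standard there.

\medskip
The proof of Theorem \ref{main} runs as follows. A coloring with small classes has a progression of bounded length on which the classes are still small. On that progression, types (I)--(III) force the coloring to be standard. Hence the whole coloring is nearly standard, and a propagation argument makes it exactly standard. In a standard coloring, a probe is rainbow only if its reader has one specified color, so type (IV) enforces the rules. The rules produce a tiling, whose tile at $(a,b)$ is shown by the integers with valuations $a$ and $b$ at the primes $2$ and $3$, after a translation. The tiling runs a Turing machine, and the machine prevents the letter $\star$ from being too rare.

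Section \ref{proofs} contains the proofs of the main results. The lemmas they use are in Sections \ref{general} and \ref{specific}.

\section{Proof of Theorems \ref{limit} and \ref{main}}\label{proofs}

\begin{proof}[Proof of Theorem \ref{limit}]
Put $\phi(n)=f_\F(n)/n$. Let $R\ge100$ and let $K_1,\dots,K_{R^2}$ be rapid for $(1,R)$, as defined before Lemma \ref{sample}. An $\F$-free coloring remains $\F$-free when restricted to an arithmetic progression and reindexed. Applying Lemma \ref{sample} to optimal colorings, we get
\begin{equation}\label{low}
\liminf_{n\to\infty}\phi(n)\ge\min_j\phi(K_j)-13/R .
\end{equation}
We can choose the $K_j$ one after another so that $\phi(K_j)\ge\limsup\phi(n)-1/R$. Letting $R\to\infty$ shows that the limit exists. It also shows that the limit is the supremum of the right side of \eqref{low} over all $R$ and all rapid sequences. These rationals can be listed by an algorithm. Positivity is in Proposition \ref{dual}.
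\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The ratio of consecutive primes tends to $1$. So there is $\lambda_0>0$ such that every $\alpha\in(0,\lambda_0)$ can be written as
\[\alpha=\frac{1+\beta}{N},\qquad N=qP,\qquad 0.05\le\beta\le0.052,\]
with $P$ a prime as large as Section \ref{defs} requires. If $\alpha$ is lower semicomputable, then so is $\theta=6\beta$. Take the tiling system that Lemma \ref{tiles} gives for $\theta$. Put $R=N^4$, and fix multiples $K_1,\dots,K_{R^2}$ of $N$ that are rapid for $(4N,R)$. Let $K$ be the largest of the numbers $K_j$ and $P\max I$, where $I$ runs over the rules. Let $\F$ be the resulting family.

By Lemmas \ref{model} and \ref{free}, there is an $\F$-free coloring $c_{E^*}$ of $\Z$ whose finitely many classes have density at most $(1+\beta)/N$. Thus $\lambda(\F)\le\alpha$.

For the lower bound, let $n$ be large and let $c$ be an $\F$-free coloring of $[n]$ whose classes have size at most $1.053\,n/N$.

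\medskip\noindent{\bf Step 1.} \emph{After a translation, $c$ is standard.}

Apply Lemma \ref{sample} to the coloring $y\mapsto(c(y),\,y\bmod4N)$. We obtain an $\F$-free coloring $c'(i)=c(x+id)$ of some $[K_j]$, with $x+id\equiv i\pmod{4N}$. Each pair consisting of a color and a residue modulo $4N$ has the same frequency in $c$ and in $c'$, up to an error of $13/R$. So every color has frequency at most $1.053/N+52N/R\le1.054/N$ in $c'$.

By Lemma \ref{window}, after translating $c$ and $c'$ by the same integer, there is a chart for which all integers in the domain of $c'$ are good. At most $4N^2$ pairs of a color and a residue are good. Hence the proportion of integers that are not good for $c$ is at most $4N^2\cdot13/R<1/(8N)$. Therefore some $4N$ consecutive integers are good for $c$. By Lemma \ref{spread}, all are.

\medskip\noindent{\bf Step 2.} \emph{The letter sequence contains a tiling.}

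Let $E$ and $D=\varphi\circ E$ be the sequences of $c$. They are defined on an interval $J$ of length $n/P+O(1)$. Each color is used $n/N+O(1)$ times outside the data cells. So each value of $E$ occurs at most $0.053\,n/P+O(1)\le0.054|J|$ times. By Lemma \ref{read}, $D$ obeys the rules at all differences $2^a3^b\le n/N$. By Lemma \ref{seed}, its blocks are active with base tile $\tau_0$. So Lemma \ref{levels} applies to $D$ for every fixed $A$, once $n$ is large.

\medskip\noindent{\bf Step 3.} \emph{Some class is large.}

Let $\theta'<\theta$, and take $A$ from Lemma \ref{tiles}(b). The tiling given by Lemma \ref{levels} has weight greater than $\theta'$. So $\star$ occurs in $D$ at least $\theta' n/(6P)-O(1)$ times. Since $\star$ has only one preimage in $\Pi$, in one of the $q$ fibers the corresponding color is used at least $(1+\theta'/6)\,n/N-O(1)$ times. Letting $\theta'\to\theta$ gives $\lambda(\F)\ge\alpha$.

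\medskip
Finally, suppose that an $\F$-free coloring of $\Z$ has period $Q$ and that all its classes have density less than $1.053/N$. Apply Steps 1 and 2 to its restriction to $[n]$, with $A=v_2(Q)$, and take $\xi$ from Lemma \ref{levels}. The sequence $D$ also has period $Q$. Choose $y,y+Q\in J$ with $v_2(y-\xi)=A+1$. Then $v_2(y+Q-\xi)=A$, so $D(y)$ and $D(y+Q)$ have different markers $\kappa_2$, a contradiction. As $1.053/N\ge1.0009\,\alpha$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{undec} and \ref{removal}]
Fix one large prime $P$. Given a Turing machine $\mathcal M$, let $\beta_k=0.052$ if $\mathcal M$ halts within $k$ steps, and $\beta_k=0.05$ otherwise. The family $\F$ built above for $\beta=\sup\beta_k$ can be computed from $\mathcal M$. We have $\lambda(\F)=1.052/N$ if $\mathcal M$ halts and $\lambda(\F)=1.05/N$ otherwise. This proves Corollary \ref{undec} with $r=51P$.

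Put $\varepsilon=0.0005/N$, and suppose that we can compute an $\varepsilon$-removal constant $\delta$ for $\F$. Search for a coloring of some $\Z_Q$ with classes of size at most $1.051\,Q/N$ in which fewer than $\delta Q^2/2$ triples $(S,x,d)\in\F\times\Z_Q^2$ give $|S|$ different colors on $x+dS$. If one is found, then its periodic extension and the definition of $\delta$ give $\lambda(\F)\le1.0515/N$, so $\mathcal M$ does not halt. If $\mathcal M$ does not halt, then one will be found. Indeed, by Lemma \ref{model}(c), the $\F$-free coloring $c_{E^*}$ agrees with a periodic coloring outside a periodic set of arbitrarily small density. We could therefore enumerate the machines that do not halt, which is impossible.
\end{proof}

\section{General lemmas}\label{general}

Let $N_0\ge1$ and $R\ge100$ be integers. Call $K_1,\dots,K_{R^2}$ \emph{rapid for $(N_0,R)$} if $K_j\ge R^2M_j^2$ for all $j$, where $M_1=N_0$ and $M_{j+1}=M_j\cdot K_j!$. The first lemma is proved by the usual energy increment method.

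\begin{lemma}\label{sample}
Let $K_1,\dots,K_{R^2}$ be rapid for $(N_0,R)$ and let $n$ be sufficiently large. For every coloring of $[n]$ there are $j$ and a progression $x+d,\dots,x+K_jd$ in $[n]$, with $d\geq 1$, $x\equiv0$ and $d\equiv1\pmod{N_0}$, on which the frequency of each color is within $13/R$ of its frequency in $[n]$.
\end{lemma}

\begin{proof}
Put $\rho=1/R$. Assign orthonormal vectors to the colors, and let $g(y)$ be the vector of the color of $y$. Cut $(0,n]$ into $M$ equal intervals and split each into residue classes modulo $M$. Let $g_M$ be obtained by averaging $g$ over each of these $M^2$ parts. The partitions for $M_1,M_2,\dots$ refine one another, and $\E|g_M|^2\le1$. By Pythagoras' theorem there is $j\le R^2$ with $\E|g_{M_{j+1}}-g_{M_j}|^2\le\rho^2$. Write $M=M_j$, $M'=M_{j+1}$ and $L=K_j$, so that $M^2\le\rho^2L$.

Choose $(x,d)$ uniformly at random subject to
\[x\equiv0,\quad d\equiv1\pmod M,\qquad0<x\le\rho n,\qquad(1-2\rho)n/L<d\le(1-\rho)n/L .\]
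For a function $u$ on $[n]$ put $\bar u=\frac1L\sum_{i=1}^Lu(x+id)$. We treat separately the three terms of
\[g=g_M+(g_{M'}-g_M)+(g-g_{M'}).\]

Each of the $M^2$ parts contains at most $n/(M^2d)+1\le(1+3\rho)L/M^2$ terms of the progression. So the distributions of the parts on the progression and on $[n]$ are within $4\rho$ in total variation. Any two values of $g_M$ are within distance $\sqrt2$. Hence $|\bar g_M-\E g|\le6\rho$.

For each $i$ and $y$, the probability that $x+id=y$ is at most $(1+o(1))M/(\rho n)$. It is zero unless $i\equiv y\pmod M$ and $|i/L-y/n|\le2\rho$, which leaves at most $4\rho L/M+1$ values of $i$. So its average over $i$ is at most $5/n$. For $u=g_{M'}-g_M$ this gives $\E|\bar u|\le5\E|u|\le5\rho$.

Now let $u=g-g_{M'}$, so $|u|\le\sqrt2$, and let $i<i'$. The pair $(x+id,x+i'd)$ is uniformly distributed on the points of a lattice coset inside a parallelogram in $(0,n]^2$. The coset is invariant under $(M'\Z)^2$, because $(i'-i)M$ divides $M'$. Cut $(0,n]^2$ into equal squares of side $n/M'$. A square inside the parallelogram contributes zero to the sum of $\langle u(y),u(y')\rangle$ over the coset, since $u$ sums to zero on each part for $M'$. At most $12M'$ squares meet the boundary, and they contain at most $13n^2/M'$ integer points. There are at least $\rho^2n^2/(2LM^2)$ pairs $(x,d)$. Therefore
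\[|\E\langle u(x+id),u(x+i'd)\rangle|\le\frac{52LM^2}{\rho^2M'}\le\frac{52L^2}{L!}\le\frac1L .\]
It follows that $\E|\bar u|^2\le3/L$, and so $\E|\bar u|\le2\rho$.

Altogether $\E|\bar g-\E g|\le13\rho$, and some $(x,d)$ is as required.
\end{proof}

\begin{lemma}\label{tiles}
There are $\Delta,\tau_0,\kappa_2,\kappa_3,\nu$ with the following property. From an algorithm that lists rationals with supremum $\theta\in[0,1]$, one can compute a tiling system such that:
\begin{itemize}
\item[(a)] There is a tiling $T^*$ of $\N^2$ of weight $\theta$ in which $\tau_0$ occurs at $(0,0)$ and nowhere else. The tile $T^*(a,b)$ has $\kappa_2=a$ and $\kappa_3=b$ modulo $2$, and it has digit $0$ unless $a$ is odd and $b=0$.
\item[(b)] For every $\theta'<\theta$ there is $A$ such that every tiling $T$ of $[0,A]^2$ with $T(0,0)=\tau_0$ has weight greater than $\theta'$.
\end{itemize}
\end{lemma}

\begin{proof}
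Fix a universal Turing machine whose tape has squares $0,1,2,\dots$ and two tracks. The work track initially holds an end marker in square $0$, then a program $\pi$ containing no blanks, and then blanks. The second track is read-only and holds digits from $\{0,1,2,3\}$, with $0$ in square $0$. Let $\nu_j$ be the digit in square $2j-1$. The head starts in square $0$ and never leaves the tape.

We may assume that the listed rationals $\theta_1,\theta_2,\dots$ are nondecreasing. Let $\pi$ search for $k$ with $\sum_{j\le k}\nu_j4^{-j}+4^{-k}<\theta_k$, and halt if it finds one. Then the machine runs forever if and only if $\sum_j\nu_j4^{-j}\ge\theta$.

The \emph{content} of a square consists of its two symbols and, if the head is there, the state. We give the squares $-1$ and $-2$ a special content $\#$. The next content of a square is a function $\Phi$ of the contents of that square and its two neighbors, with $\Phi(\cdot,\#,\cdot)=\#$. Extend $\Phi$ arbitrarily to all triples.

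A tile consists of a triple of contents without the halting state, two bits $\kappa_2,\kappa_3$, and an optional flag. A run that does not halt has a \emph{diagram}. Its tile at $(a,b)$ lists the contents of squares $a-2,a-1,a$ at time $b$, has $\kappa_2=a$ and $\kappa_3=b$ modulo $2$, and is flagged when $b=0$. The tile at $(0,0)$ is the same in all diagrams and occurs nowhere else; call it $\tau_0$. If $\tau$ is flagged, $\kappa_2(\tau)=1$ and the last content of $\tau$ is not $\#$, let $\nu(\tau)$ be the digit in that content. Otherwise let $\nu(\tau)=0$.

The relations consist of the pairs $(\tau,\tau')$ that satisfy the following conditions.
\begin{itemize}
\item For $\RR_{(1,0)}$: the last two contents of $\tau$ are the first two of $\tau'$, the bits $\kappa_2$ differ, and both or neither are flagged. If they are flagged, then the last content of $\tau'$ is not $\#$ and has no state, and its work symbol is blank if that of the last content of $\tau$ is.
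\item For $\RR_{(0,1)}$: the middle content of $\tau'$ is the value of $\Phi$ on the triple of $\tau$.
\item For $\RR_{(i,0)}$ with $1\le i\le|\pi|+1$, in addition to the above when $i=1$: if $\tau=\tau_0$, then the last content of $\tau'$ has the initial work symbol of square $i$.
\end{itemize}
Every diagram is a tiling. Taking digits with $\sum\nu_j4^{-j}=\theta$ proves (a).

Conversely, let $T$ be a tiling of $\N^2$ with $T(0,0)=\tau_0$. Row $0$ describes the initial tape for $\pi$ and some digits $\nu_j$, and $\omega(T)=\sum\nu_j4^{-j}$. By induction, row $b$ gives the correct contents of all squares $a\ge-1$ at time $b$. No tile contains the halting state, so $\omega(T)\ge\theta$. If (b) failed, a limit of tilings of larger and larger squares would be such a $T$ with $\omega(T)\le\theta'$.
\end{proof}

\begin{lemma}\label{rigid}
For every $t$ and every sufficiently large prime $P$, there is a set $\Pi\subset\Z_P^*$ of size $t$ with property {\rm(R)}.
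\end{lemma}

\begin{proof}
The rational functions $(X_i-X_k)/(X_j-X_k)$, for ordered triples of distinct indices in $[0,t]$, are pairwise different. So there are distinct integers $b_0,\dots,b_t$ at which they take different values. After a translation, $b_0=0$. The integers and these values remain distinct modulo every large prime $P$. A nonconstant affine map preserves such ratios. If it sends one ordered triple of the $b_i$ to another, then the triples are equal and the map is the identity. Take $\Pi=\{b_1,\dots,b_t\}$.
\end{proof}

\section{Lemmas specific to the main theorem}\label{specific}

Throughout this section $\F$ is the family of Section \ref{defs}. We assume that $K>4N$ and that $K\ge P\max I$ for every rule $I$.

\begin{lemma}\label{chain}
\begin{itemize}
\item[(a)] Consider any $24$ consecutive positions of an $\ell$-active word with parameters $e,\zeta$. On these positions, the central class is the only class modulo $\ell$ on which $\kappa_\ell$ is not constant, and $\kappa_\ell=e$ outside it. Within the central class, $\kappa_\ell$ takes the value $e$ on the class of $\zeta$ modulo $\ell^2$ and nowhere else.
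\item[(b)] Let $D$ be a sequence of at least $25$ letters whose blocks are all legal. For each $\ell$, either $\kappa_\ell$ is constant on $D$, or all blocks are $\ell$-active with the same $e$ and the same class $\zeta$ modulo $\ell^2$, positions being indexed as in $D$. So the base positions of $D$ are well defined. On them $D$ has period $24$ and at most one tile occurs.
\end{itemize}
\end{lemma}

\begin{proof}
Since $24\ge2\ell^2$, the positions in (a) include one with $v_\ell(s-\zeta)=1$ and one with $v_\ell(s-\zeta)=2$. This gives (a). Consecutive blocks share $24$ positions. By (a), these determine whether a legal block is $\ell$-active and, if it is, the values of $e$ and of $\zeta$ modulo $\ell^2$. The rest of (b) follows from (W2).
\end{proof}

\begin{lemma}\label{model}
Let $0.05\le\beta\le0.052$, and use the tiling system of Lemma \ref{tiles} for $\theta=6\beta$. There is a function $E^*:\Z\to\Pi$ such that
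\begin{itemize}
\item[(a)] $\varphi\circ E^*$ obeys the rules at every difference;
\item[(b)] in each residue class modulo $q$, every value of $E^*$ has relative density at most $\beta$;
\item[(c)] $E^*$ agrees with a periodic function outside a periodic set of arbitrarily small density.
\end{itemize}
\end{lemma}

\begin{proof}
For $y\in\Z$ let $a=v_2(5y+1)$ and $b=v_3(5y+1)$. Let $o\in\{1,3,5,7\}$ be the residue of $(5y+1)/2^a$ modulo $8$. Put
\[D^*(y)=\begin{cases}\star,&\text{if }o<2\nu(T^*(a,b)),\\ T^*(a,b),&\text{otherwise.}\end{cases}\]
By Lemma \ref{tiles}(a), the markers of $D^*(y)$ are $a$ and $b$ modulo $2$. Number the preimages of each letter $\tau$ by the residues modulo $h(\tau)$. Let $E^*(y)$ be the preimage of $D^*(y)$ numbered by $y$. Outside the set where $a\ge A$ or $b\ge A$, the function $E^*$ has period $35\cdot2^{A+2}3^A$. This proves (c).

Consider a word $(D^*(x+sd))_{0\le s\le24}$, and write $5(x+sd)+1=u+5ds$. If $v_\ell(u)<v_\ell(d)$, then $v_\ell(u+5ds)$ is constant and the word is $\ell$-flat. Otherwise choose $\zeta$ with $v_\ell(u+5d\zeta)\ge v_\ell(d)+3$. Then $v_\ell(u+5ds)=v_\ell(d)+v_\ell(s-\zeta)$ whenever $\ell^3\nmid s-\zeta$, so the word is $\ell$-active.

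In all cases $(a,b)$ is the same at all base positions, and there $a\le v_2(d)$. Hence increasing $s$ by $24$ does not change $o$ at a base position, and (W2) holds. If the word is active, then $(a,b)=(v_2(d),v_3(d))$ at the base positions, and $o$ takes each of its values twice on the eight base positions in $[0,23]$. So (W3) holds, with base tile $T^*(v_2(d),v_3(d))$. Since $T^*$ is a tiling, this formula for the base tile also gives the ${\bf v}$-rules. This proves (a).

The set of $y$ with a given pair $(a,b)$ has density $2^{-a}3^{-b-1}$. So $\star$ has density
\[\sum_{j\ge1}\frac{2^{-(2j-1)}}3\cdot\frac{\nu(T^*(2j-1,0))}4=\frac\theta6=\beta .\]
The seed has density $1/3\le7\beta$. Any other tile occurs only where $(a,b)\ne(0,0)$ and the parities of $a$ and $b$ are prescribed. For the parities $(0,0),(1,0),(0,1),(1,1)$ these sets have densities $1/6,1/4,1/6,1/12$, all at most $5\beta$. Thus each letter $\tau$ has density at most $h(\tau)\beta$. Since $35$, $q$ and $6$ are pairwise coprime, (b) follows by the Chinese remainder theorem.
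\end{proof}

\begin{lemma}\label{free}
If $E:\Z\to\Pi$ and $\varphi\circ E$ obeys the rules at every difference, then $c_E$ is $\F$-free.
\end{lemma}

\begin{proof}
Suppose that $S\in\F$ and that $x+dS$ is rainbow. A fiber has only $P-1$ colors, so $S$ is not of type (I).

Let $S$ be of type (II). If $P\mid d$, then the copy lies in one class modulo $P$, which has at most $q|\Pi|$ colors. If $P\nmid d$, then one of the two special pairs is sent into a cell that is not a data cell, and such a cell is monochromatic. Both cases are impossible.

In the remaining types $P\nmid d$. Otherwise the image of a probe would lie in one cell, and a cell has at most $|\Pi|<P-1$ colors.

Let $S$ be of type (III). The two readers of the first probe are sent into one cell. It must be a data cell, so $P\mid x$. The readers of a $Z$-probe must then receive the $|Z|$ colors of their fiber that the rest of the probe does not use. These have second coordinates $dZ$. Hence $dz_1,dz_2,dz_3\in\Pi$, contrary to the definition of type (III).

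Let $S$ be of type (IV). The image of each probe meets every cell of its fiber except one. Since it is rainbow, the omitted cell is either the data cell or the other cell whose color appears at the point of the image in the data cell. So the omitted residue modulo $P$ lies in $\Pi\cup\{0\}$. The omitted residues are $x$ and $x+d\mu w_s$, $s\in I$. A forbidden word is not constant, so $0$ and the $w_s$ include three distinct elements of $\Pi\cup\{0\}$. By (R), $x\equiv0$ and $d\mu\equiv1\pmod P$. The probe with reader $Ps$ therefore omits the residue $w_s\neq 0$, and so $E(x/P+ds)=w_s$ for all $s\in I$. This contradicts the assumption on $E$.
\end{proof}

\begin{lemma}\label{read}
Let $c$ be a standard $\F$-free coloring of an interval $J$. Its letter sequence obeys the rules at every difference $d\le|J|/N$ coprime to $N$.
\end{lemma}

\begin{proof}
Let $c$ be the restriction of $c_{\mu E}$. Suppose that $w_s=E(x+ds)$, $s\in I$, gives a forbidden word. Since $0\in I$, we have $Px\in J$. So there is an interval $Y$ of $N$ integers with $0\in Y$ and $Px+dY\subseteq J$. The numbers $Ps$, $s\in I$, lie in different fibers. Form a set $S$ of type (IV) from an $\emptyset$-probe in a further fiber and the $\{d^{-1}\mu w_s\}$-probes with readers $Ps$, taking all elements other than readers from $Y$.

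In $Px+dS\subseteq J$, different probes lie in different fibers. The $\emptyset$-probe is rainbow. In the probe for $s$, the reader has the color with second coordinate $\mu w_s$, and the other elements have the remaining $P-2$ colors of the fiber. So $Px+dS$ is rainbow, a contradiction.
\end{proof}

\begin{lemma}\label{seed}
Let $E:J\to\Pi$, where $|J|\ge q$. Suppose that each value of $E$ occurs at most $0.054|J|$ times and that all blocks of $\varphi\circ E$ are legal. Then all these blocks are active, with base tile $\tau_0$.
\end{lemma}

\begin{proof}
By Lemma \ref{chain}, only $\star$ and at most one tile occur at base positions. There are at least $|J|/3-2$ base positions, which is more than $(1+5)\cdot0.054|J|$. So the base tile is $\tau_0$. If the blocks were not active, there would be at least $|J|/2-1$ base positions, which is more than $(1+7)\cdot0.054|J|$.
\end{proof}

The next lemma is the main structural step. It starts from an arbitrary coloring, with any number of colors.

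\begin{lemma}\label{window}
Let $c$ be an $\F$-free coloring of an interval $J$, where $|J|\le K$ and $N$ divides $|J|$. Suppose that every class has size at most $1.054|J|/N$. Then, after a translation, there is a chart for which every integer of $J$ is good.
\end{lemma}

\begin{proof}
In this proof cells and fibers are intersected with $J$. We measure sizes in units of $|J|/N$, so that each cell has size $1$ and each color has size at most $1.054$. There are more than $q|\Pi|$ colors. Hence every rainbow set of four integers extends to a rainbow set of $q|\Pi|+1$ integers. By type (II) we have the following.
\begin{itemize}
\item[($*$)] Two cells that differ modulo $P$ cannot contain disjoint pairs of colors.
\end{itemize}
Also, two monochromatic cells never have the same color.

Fix a fiber. By type (I) it has at most $P-1$ colors, so one of its $P$ cells is not monochromatic. Suppose that two are not. Choose two colors from each, and let $W$ be the set of at most four colors chosen. By ($*$), every cell of the fiber has at most one color outside $W$.

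Let $X$ be a minimal set of cells of the fiber that together have fewer than $|X|$ colors. By minimality, they have exactly $|X|-1$ colors, and each of these occurs in at least two cells of $X$. Thus $|X|-1\le4+|X|/2$, that is, $|X|\le10$. Then some color has size at least $|X|/(|X|-1)\ge10/9$, a contradiction.

So each fiber has exactly one cell that is not monochromatic. Its other $P-1$ cells have distinct colors, and these are all the colors of the fiber. Different fibers therefore have no color in common. By ($*$), the $q$ exceptional cells are all congruent modulo $P$. Translate so that they are the data cells, and name each color after the monochromatic cell that it fills. Then $c$ is the restriction of $c_{E'}$ for some $E'$ with values in $\Z_P^*$. Call $E'(y/P)$ the \emph{value} of $y$.

Choose two integers of one data cell with different values $z_1,z_2$. Choose an integer of another data cell, with value $z_3$. They are the readers of a $\{z_1,z_2\}$-probe and a $\{z_3\}$-probe in $J$ whose union is rainbow. By type (III), $\{z_1,z_2,z_3\}$ lies in a dilate $\mu\Pi$, and $\mu$ is determined by $z_1,z_2$. So all values outside the first data cell lie in $\mu\Pi$. Starting from a second data cell gives the same $\mu$ and covers the first one. Hence $c$ is standard, with $E=\mu^{-1}E'$.

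Each color has size at most $0.054$ inside the data cell of its fiber, so each value of $E$ has frequency at most $0.054$. By Lemmas \ref{read} and \ref{seed}, all blocks of $\varphi\circ E$ are $2$-active. Lemma \ref{chain}(b) supplies $e$ and $\zeta$ for the chart.
\end{proof}

\begin{lemma}\label{spread}
Let $c$ be an $\F$-free coloring of an interval $J$, and fix a chart. If $4N$ consecutive integers of $J$ are good, then all integers of $J$ are good.
\end{lemma}

\begin{proof}
Let $Y\subseteq J$ be an interval of $4N$ good integers, and let $y\in J$ be adjacent to $Y$. It suffices to show that $y$ is good. All $q(P-1)$ named colors occur in $Y$. Each data cell has four integers $Py'$ in $Y$, with $y'$ running over all residues modulo $4$. Those with $y'\equiv\zeta+1$ and $y'\equiv\zeta+2$ have different markers $\kappa_2$. So every data cell has two different colors in $Y$.

Suppose that $P\nmid y$ and that $y$ is not good. Then $y$ and an integer of $Y$ in the same cell have different colors. Choose a fiber that does not contain $y$ and in whose part of $Y$ the color $c(y)$ does not occur. Take two integers of $Y$ with different colors from its data cell. These four integers are rainbow, and they extend to a rainbow set of type (II) inside $Y\cup\{y\}$. This is a contradiction.

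Now let $y=Py'$. By type (I), $c(y)=(y\bmod q,\ z_3)$ for some $z_3\in\Z_P^*$. Take two integers of $Y$ from another data cell, with different values $z_1,z_2\in\mu\Pi$. As in the previous proof, type (III) gives $z_3\in\mu\Pi$. So $c$ is standard on $Y\cup\{y\}$.

By Lemma \ref{read}, the block of its letter sequence that has $y'$ at one end is legal. The other $24$ positions of this block come from good integers. On them, $\kappa_2=e$ on the class of $\zeta+1$ modulo $2$, and $\kappa_2=e+1$ on the class of $\zeta+2$ modulo $4$. So the block is $2$-active. By Lemma \ref{chain}(a), its parameters are $e$ and an integer congruent to $\zeta$ modulo $4$. Hence $y$ is good.
\end{proof}

\begin{lemma}\label{levels}
Fix $A\ge0$, and let $J$ be a sufficiently long interval. Suppose that $D:J\to\Sigma$ obeys the rules at all differences $2^a3^b$ with $a,b\le A+1$, and that its blocks are active with base tile $\tau_0$. Then there are $\xi\in\Z$ and $e_2,e_3\in\Z_2$ such that
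\begin{equation}\label{mark}
\kappa_\ell(D(y))=e_\ell+v_\ell(y-\xi)\qquad\text{for $\ell\in\{2,3\}$ and all $y\in J$ with $v_\ell(y-\xi)\le A+1$}.
\end{equation}
Moreover, there is a tiling $T$ of $[0,A]^2$ with $T(0,0)=\tau_0$ such that $\star$ occurs in $D$ at least $\omega(T)|J|/6-O_A(1)$ times.
\end{lemma}

\begin{proof}
We regard the restriction of $D$ to a residue class as a sequence in its own right. Fix $\ell$. We construct nested residue classes $C_a$ modulo $\ell^a$, starting from $C_0=\Z$, with the following property for $a\le A+1$. The blocks of $D|_{C_a}$ are $\ell$-active with first parameter $e_\ell+a$, and their central class is $C_{a+1}$.

For $a=0$ this is Lemma \ref{chain}(b). Suppose that it holds for some $a\le A$. By Lemma \ref{chain}, $\kappa_\ell$ is not constant on $C_{a+1}$, and it equals $e_\ell+a+1$ there outside a single class $C_{a+2}$ modulo $\ell^{a+2}$. The blocks of $D|_{C_{a+1}}$ are legal, so by Lemma \ref{chain} they are all $\ell$-active. Their central class must be $C_{a+2}$, and their first parameter must be $e_\ell+a+1$. This completes the induction. Choosing $\xi$ in $C_{A+2}$ for both primes gives \eqref{mark}.

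Let $(a,b)\in[0,A]^2$, and restrict $D$ to $\xi+2^a3^b\Z$. The blocks of this sequence are legal. By \eqref{mark} they are active, and their base positions are the $y$ with $v_2(y-\xi)=a$ and $v_3(y-\xi)=b$. By Lemma \ref{chain}(b) they have a common base tile, which we call $T(a,b)$. In particular $T(0,0)=\tau_0$.

Let ${\bf v}=(i,j)\in V$ and $(a+i,b+j)\in[0,A]^2$. Put $d=2^a3^b$ and $g=2^i3^j$, and let $I$ be the set of the ${\bf v}$-rule. Choose $x\equiv\xi\pmod{gd}$ with $x+dI\subseteq J$. The two halves of $x+dI$ are blocks of the restrictions of $D$ to $\xi+d\Z$ and to $\xi+gd\Z$. The ${\bf v}$-rule gives $(T(a,b),T(a+i,b+j))\in\RR_{\bf v}$. So $T$ is a tiling.

By (W3), among any $24$ consecutive terms of $\xi+2^a\Z$ in $J$, exactly $2\nu(T(a,0))$ are base positions of that restriction carrying $\star$. For $a=2j-1$ this accounts for $\nu(T(a,0))\,4^{-j}|J|/6-O(1)$ occurrences of $\star$. The occurrences counted for different $a$ are distinct, and summing over odd $a\le A$ proves the lemma.
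\end{proof}

\end{document}
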